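\documentclass{amsart}
\usepackage{amssymb,fullpage,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{prob}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\els}{\mathsf{els}}
\newcommand{\0}{\emptyset}
\newcommand{\sm}{\setminus}
\newcommand{\R}{\mathbb{R}}
\newcommand{\AO}{\mathcal{O}}
\DeclareMathOperator{\sink}{sink}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Fib}{Fib}

\title{Cycles, trees, and sharp inequalities for Elser numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C31, 05C35, 05E45, 82B43}
\keywords{Graph, nucleus, Elser number, acyclic orientation, beta invariant, percolation}

\begin{document}

\begin{abstract}
The Elser number $\els_k(G)$ is an alternating sum over the nuclei of a connected graph $G$, each weighted by the $k$th power of its order. Its sign was determined by Dorpalen-Barry et al. We show that, for all weights at once, the sum for $G$ is a nonnegative integer combination of the sums for a cycle and for trees, with beta invariants as coefficients. This determines every linear inequality satisfied by these sums. For $2$-connected graphs of given order and every $k\geq2$, we prove that $\els_k/|\els_0|$ is minimized by the cycle and maximized by the square of the path. We also classify the weights for which positivity holds on all connected graphs, and show that no exponent outside $0,1,2,\dots$ gives a constant sign, even on graphs of arbitrarily high connectivity.
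\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected simple graph on a vertex set $V$ of size $n\geq2$. A connected subgraph $N$ is a \textbf{nucleus} if every edge of $G$ meets $V(N)$. Given a weight $f:2^V\to\R$, put
\[
\els_f(G)=(-1)^{n+1}\sum_{N\text{ nucleus}}(-1)^{|E(N)|}f(V(N)).
\]
A function on the positive integers is regarded as a weight by applying it to $|V(N)|$. The weight $x^k$ gives the \textbf{Elser number} $\els_k(G)$.

Elser \cite{Elser} showed that $\els_1(G)=0$. Dorpalen-Barry, Hettle, Livingston, Martin, Nasr, Vega and Whitlatch \cite{DHL} proved that $\els_0(G)\leq0$ and, as Elser had conjectured, that $\els_k(G)\geq0$ for integers $k\geq2$. They also decided when these numbers vanish, and asked which other weights lead to a definite sign \cite[\S7]{DHL}. Our first theorem finds all inequalities of this kind. Here $\beta$ is Crapo's beta invariant, a nonnegative integer, and $G/Y$ is obtained by identifying the vertices of $Y$.

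\begin{theorem}\label{thm:decomp}
Let $G$ be a connected graph on $V$, with $n\geq3$. Let $C$ be any cycle on $V$, and for each $Y\subsetneq V$ with $|Y|\geq2$ let $T_Y$ be any tree on $V$ whose set of leaves is $Y$. Then for every $f:2^V\to\R$,
\[
\els_f(G)=\beta(G)\,\els_f(C)+\sum_{\substack{Y\text{ independent in }G\\ |Y|\geq2}}\beta(G/Y)\,\els_f(T_Y).
\]
Consequently, $\els_f\geq0$ on all connected graphs on $V$ if and only if $\els_f(C)\geq0$ and $\els_f(T_Y)\geq0$ for all $Y$. None of these conditions is redundant.
\end{theorem}

Next, we replace the signs in \cite[Theorems~1.1 and~1.2]{DHL} by sharp bounds. Let $C_n$ be the $n$-cycle. Let $P_n^2$ be the square of the path, in which distinct $i,j\in\{1,\dots,n\}$ are adjacent when $|i-j|\leq2$.

\begin{theorem}\label{thm:bounds}
Let $G$ be a connected graph with $n\geq3$ vertices, and let $k\geq2$ be an integer.
\begin{enumerate}[label=(\alph*)]
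\item If $G$ is $2$-connected, then
\[
\els_k(C_n)\;\leq\;\frac{\els_k(G)}{|\els_0(G)|}\;\leq\;\els_k(P_n^2).
\]
Equality holds on the left exactly for cycles and complete graphs, and it holds on the right for $G=P_n^2$.
\item If $G$ has $\lambda\geq2$ leaf blocks, then $\els_k(G)\geq\els_k(T)$ for every tree $T$ with $n$ vertices and $\lambda$ leaves.
\end{enumerate}
\end{theorem}

The formula $\els_s(C_n)=n(n-1)(n^{s-1}-(n-1)^{s-1})$ has the sign of $s-1$ for every real $s$, and one might hope that all $2$-connected graphs behave in this way. Our last theorem answers the question from \cite[\S7]{DHL} and shows that they do not.

\begin{theorem}\label{thm:weights}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For a real function $f$ on the positive integers, the following are equivalent:
\begin{itemize}
\item $\els_f(G)\geq0$ for all connected graphs $G$ with at least two vertices;
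\item $\els_f(K_{1,\ell})\geq0$ for all $\ell\geq1$;
\item $f(x)=a_0x+\sum_{\ell\geq1}a_\ell\binom{x-1}{\ell}$, where $a_0\in\R$ and $a_\ell\geq0$ for $\ell\geq1$.
\end{itemize}
\item Let $s$ be a real number other than $0,1,2,\dots$, and let $c\geq2$. Then $\els_s$ takes both positive and negative values on $c$-connected chordal graphs.
\end{enumerate}
\end{theorem}

These sums come from Elser's continuum model of percolation, in which two random points are joined with a probability that is Gaussian in their distance. In the density expansion of the $k$th moment of the cluster sizes, a connected graph $G$ contributes $\pm\els_k(G)$ times a power of its number of spanning trees. The dimension of space enters only through that power.

Several papers have followed \cite{DHL}. Grinberg \cite{Grinberg} generalized the identity $\els_1=0$ and gave it a Morse-theoretic form. Chakraborty, Mondal, Mukherjee and Saha \cite{CMMS} proved that the homology of the nucleus complexes of \cite{DHL} is concentrated in one degree. Panzer \cite{Panzer} proved that $\els_0(G)=-\beta(G)$, which is the case $f\equiv1$ of Theorem~\ref{thm:decomp}. There is also an older connection. Up to sign, the Euler characteristics used in \cite{DHL} are the $K$-terminal \emph{dominations} of network reliability theory, which are known to count rooted acyclic orientations \cite{SP,SC,AB}. We reprove that fact as Proposition~\ref{prop:delta} and do not claim it as new.

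Our method is to sort acyclic orientations with one source by their sinks. Inclusion--exclusion over independent sets of sinks is a standard device (see \cite{HJLOY} and \cite[Proposition~2.4]{AS}), and together with two theorems of Greene and Zaslavsky it leads quickly to Theorem~\ref{thm:decomp}. Most of the work lies in the upper bound of Theorem~\ref{thm:bounds}, which is an induction along $2$-cuts, and in Theorem~\ref{thm:weights}(b), where we build highly connected graphs that imitate trees.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:orient} passes from nuclei to orientations. The three theorems are proved in Sections~\ref{sec:decomp}, \ref{sec:bounds} and~\ref{sec:weights}. Section~\ref{sec:future} records the Betti numbers of nucleus complexes and some open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs and orientations}

All graphs are finite and simple. Parallel edges created by a contraction or an identification are merged. We abbreviate $\{v,w\}$ to $vw$ and $U\cup\{v\}$ to $U+v$. The image of a vertex set $U$ in $G/e$ is written $U/e$.

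A \textbf{block} is $K_2$ or a $2$-connected graph. A \textbf{leaf block} of $G$ is a maximal block containing exactly one cut-vertex of $G$, and its other vertices form its \textbf{interior}. A \textbf{$2$-cut} is a pair of vertices whose removal disconnects the graph.

Let $\AO_r(G)$ be the set of acyclic orientations of $G$ whose only source is $r$, and let $\sink(O)$ be the set of sinks of an orientation $O$. Finally, $\nabla f(x)=f(x)-f(x-1)$ and $(s)_j=s(s-1)\cdots(s-j+1)$.

\subsection{Two derivatives of the chromatic polynomial}

For a graph $G$ with $n$ vertices and chromatic polynomial $\chi_G$, put
\[
\alpha(G)=(-1)^{n-1}\chi_G'(0),\qquad \beta(G)=(-1)^n\chi_G'(1).
\]
We use the following classical facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} By Whitney's subgraph expansion, $(-1)^{n-1}\alpha(G)$ is the sum of $(-1)^{|E(N)|}$ over the connected spanning subgraphs $N$. Moreover, $\alpha(G)=|\AO_r(G)|$ for every vertex $r$ \cite[Theorem~7.3]{GZ}. In particular, $\alpha$ vanishes on disconnected graphs.
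\item\label{F2} If $G$ is connected and $rv$ is an edge, then $\beta(G)$ counts the $O\in\AO_r(G)$ with $\sink(O)=\{v\}$ \cite[Theorem~7.2]{GZ}. This number is positive exactly when $G$ is a block \cite{Crapo}.
\item\label{F3} Gluing two graphs along an edge multiplies their values of $\alpha$, and also their values of $\beta$. Adding a vertex whose neighborhood is a clique of size $d\geq1$ multiplies $\alpha$ by $d$. Both statements follow from the product formula for $\chi_G$ across a clique.
\end{enumerate}

\section{Nuclei and acyclic orientations}\label{sec:orient}

Throughout, $G$ is connected and $n\geq2$. The vertex covers of $G$ are the complements of the independent sets. Grouping nuclei by their vertex sets and applying \ref{F1} therefore gives
\begin{equation}\label{eq:indep}
\els_f(G)=\sum_{X\text{ independent}}(-1)^{|X|}\alpha(G-X)\,f(V\sm X).
\end{equation}
For $U\subseteq V$, let $\delta(G,U)$ be the value of \eqref{eq:indep} when $f(S)$ is the indicator of $S\supseteq U$:
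\begin{equation}\label{eq:delta}
\delta(G,U)=\sum_{\substack{X\text{ independent}\\ X\cap U=\0}}(-1)^{|X|}\alpha(G-X).
\end{equation}
In the notation of \cite{DHL}, this is $(-1)^{|E(G)|+n}\tilde\chi(\Delta_U^G)$. Since $|S|^k$ counts the $k$-tuples in $S$,
\begin{equation}\label{eq:tuples}
\els_k(G)=\sum_{v_1,\dots,v_k\in V}\delta(G,\{v_1,\dots,v_k\})=\sum_{U\subseteq V}\Sur(k,|U|)\,\delta(G,U),
\end{equation}
where $\Sur$ counts surjections. By \cite[Theorem~5.2 and Proposition~3.5(b)]{DHL}, every edge $e$ that is not a cut-edge satisfies
\begin{equation}\label{eq:dc}
\delta(G,U)=\delta(G\sm e,U)+\delta(G/e,U/e).
\end{equation}

The link with orientations is the following identity. For $r\notin X$,
\begin{equation}\label{eq:sinks}
\#\{O\in\AO_r(G):X\subseteq\sink(O)\}=\begin{cases}\alpha(G-X)&\text{if $X$ is independent,}\\0&\text{otherwise.}\end{cases}
\end{equation}
Indeed, sinks are never adjacent. If $X$ is independent, then directing all edges at $X$ into $X$ creates no cycle. It also neither creates nor destroys a source, because $G$ has no isolated vertex.

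\begin{prop}\label{prop:delta}
If $r\in U$, then $\delta(G,U)=\#\{O\in\AO_r(G):\sink(O)\subseteq U\}$.
\end{prop}

\begin{proof}
Substitute \eqref{eq:sinks} into \eqref{eq:delta} and apply inclusion--exclusion.
\end{proof}

Thus $\delta(G,U)\geq0$ for $U\neq\0$. Also $\delta(G,\{r\})=0$, and $\delta(G,ab)=\beta(G)$ for every edge $ab$. Taking $r=v_1$ in \eqref{eq:tuples} shows what the Elser numbers count.

\begin{cor}
For $k\geq1$, the number $\els_k(G)$ counts pairs consisting of an acyclic orientation of $G$ with exactly one source and a word in $V^{k-1}$ in which every sink occurs. In particular, $\els_2(G)$ counts the acyclic orientations with exactly one source and exactly one sink.
\end{cor}

\section{Proof of Theorem~\ref{thm:decomp}}\label{sec:decomp}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
For $Y\subseteq V$ define
\[
\mu(Y)=\sum_{\substack{X\supseteq Y\\ X\text{ independent}}}(-1)^{|X\sm Y|}\alpha(G-X),
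\qquad
\nabla_Yf=\sum_{X\subseteq Y}(-1)^{|X|}f(V\sm X).
\]
By M\"obius inversion, $\sum_{Y\supseteq X}\mu(Y)$ is $\alpha(G-X)$ if $X$ is independent and $0$ otherwise. So \eqref{eq:indep} becomes
\begin{equation}\label{eq:mu}
\els_f(G)=\sum_{Y\subseteq V}\mu(Y)\,\nabla_Yf.
\end{equation}

Clearly $\mu(Y)=0$ unless $Y$ is independent. Suppose that $Y$ is independent and nonempty, and choose a neighbor $r$ of $Y$. No independent set containing $Y$ contains $r$. Hence \eqref{eq:sinks} and inclusion--exclusion show that $\mu(Y)$ counts the $O\in\AO_r(G)$ with $\sink(O)=Y$. These correspond to the elements of $\AO_r(G/Y)$ whose only sink is the identified vertex. That vertex is adjacent to $r$, so $\mu(Y)=\beta(G/Y)$ by \ref{F2}. In particular $\mu(\{v\})=\beta(G)$ for every $v$. Splitting the sum for $\mu(\0)$ according to whether $v\in X$ gives
\[
\mu(\0)=\delta(G,\{v\})-\mu(\{v\})=-\beta(G).
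\]

It remains to recognize the terms of \eqref{eq:mu}. Deleting an independent set $X$ from $T_Y$ leaves a connected graph exactly when $X\subseteq Y$, so \eqref{eq:indep} gives $\els_f(T_Y)=\nabla_Yf$. For the cycle, only sets with $|X|\leq1$ contribute, and
\[
\els_f(C)=(n-1)f(V)-\sum_vf(V\sm\{v\})=-\nabla_\0f+\sum_v\nabla_{\{v\}}f.
\]
This proves the formula. The functionals $\nabla_Y$ are linearly independent, by triangularity. Hence $\els_f(C)$ and the $\els_f(T_Y)$ can be prescribed freely, and no condition is redundant.
\end{proof}

Let $t_\ell(G)$ be the sum of $\beta(G/Y)$ over the independent sets $Y$ of size $\ell$. When $f$ depends only on cardinality, Theorem~\ref{thm:decomp} reads
\begin{equation}\label{eq:size}
\els_f(G)=\beta(G)\bigl((n-1)f(n)-nf(n-1)\bigr)+\sum_{\ell=2}^{n-1}t_\ell(G)\,\nabla^\ell f(n).
\end{equation}

\begin{example}
Let $G=K_{2,m}$ with $m\geq2$. Identifying $\ell$ vertices of the second class gives $K_{2,m-\ell+1}$, whose beta invariant is $1$ for $\ell<m$ and $0$ for $\ell=m$. Identifying the first class gives a star. So $\beta(G)=1$, and $t_\ell(G)=\binom m\ell$ for $2\leq\ell<m$, while the remaining coefficients vanish.
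\end{example}

We can say exactly which terms occur in \eqref{eq:size}. Call $Y$ \textbf{removable} if it is independent and $G-Y$ is connected. Let $\nu(G)$ be the largest size of a removable set, and let $\lambda(G)$ be the number of leaf blocks.

\begin{prop}\label{prop:support}
We have $\lambda(G)\leq\nu(G)$. For $\ell\geq2$, the coefficient $t_\ell(G)$ is positive if and only if $\lambda(G)\leq\ell\leq\nu(G)$.
\end{prop}

\begin{proof}
Every vertex of an independent set $Y$ has all its neighbors outside $Y$. So subsets of removable sets are removable, and removable sets contain no cut-vertex.

By \ref{F2}, a nonempty independent set $Y$ has $\beta(G/Y)>0$ exactly when $G/Y$ has no cut-vertex. This means that $Y$ is removable and meets every component of $G-v$, for every cut-vertex $v$ of $G$. Each such component contains the interior of a leaf block, and each interior is such a component. So the condition is that $Y$ is removable and meets the interior of every leaf block. This forces $\lambda(G)\leq|Y|\leq\nu(G)$.

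Conversely, a removable set that misses the interior of a leaf block misses the whole block, and it remains removable when a vertex of that interior is added. Thus a largest removable set meets all the interiors. It has subsets of every size from $\lambda(G)$ to $\nu(G)$ that do the same.
\end{proof}

\section{Proof of Theorem~\ref{thm:bounds}}\label{sec:bounds}

\subsection{The lower bounds}

For $f(x)=x^k$, the number $\nabla^\ell f(n)$ counts words of length $k$ on $n$ letters that contain $\ell$ given letters. It is positive for $\ell\leq k$ and zero for $\ell>k$. Part (b) now follows from \eqref{eq:size} and Proposition~\ref{prop:support}. Since $\els_0(G)=\mu(\0)=-\beta(G)$, so does the left inequality in (a), with equality exactly when $\nu(G)=1$.

Cycles and complete graphs have $\nu=1$. For any other $2$-connected graph we find a removable pair as in Lov\'asz's proof of Brooks' theorem \cite{Lovasz}. Take a vertex $x$ of degree at least $3$. If $G-x$ has a cut-vertex, then $x$ has neighbors $u,v$ in the interiors of two leaf blocks of $G-x$. The pair $\{u,v\}$ is removable because $x$ has a third neighbor. If $G-x$ is a block and $x$ has a non-neighbor $v$, then $\{x,v\}$ is removable. Otherwise $x$ is adjacent to all other vertices, and every nonadjacent pair is removable.

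\subsection{The square of a path}

Put $\rho=1-z$. Call a polynomial in $z$ \textbf{$d$-positive} if it is a nonnegative combination of the polynomials $z^j\rho^{d-j}$, $0\leq j\leq d$. Write $g\preceq_dh$ when $h-g$ is $d$-positive. The product of a $d$-positive and a $d'$-positive polynomial is $(d+d')$-positive. Since $z+\rho=1$, a $d$-positive polynomial is also $(d+1)$-positive, and a polynomial of degree at most $d$ with nonnegative coefficients is $d$-positive. Between polynomials, $\leq$ denotes coefficientwise comparison.

For $R\subseteq V$ define
\[
\Phi_R(G)=\sum_{U\subseteq V\sm R}z^{|U|}\rho^{\,n-|R|-|U|}\,\delta(G,R\cup U).
\]
For $0\leq z\leq1$, this is the expected value of $\delta(G,R\cup U)$ when each vertex lies in $U$ independently with probability $z$. By Proposition~\ref{prop:delta},
\begin{equation}\label{eq:Phi}
\Phi_R(G)=\sum_{O\in\AO_r(G)}z^{|\sink(O)\sm R|}\qquad\text{for any }r\in R.
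\end{equation}

\begin{lemma}\label{lem:two}
Let $G$ be obtained from $H$ by adding a vertex $x$ joined to the two ends of an edge $vw$. Then $\beta(G)=\beta(H)$, and for $U\subseteq V(H)$,
\begin{gather*}
\delta(G,U)=\delta(H,U),\\
\delta(G,U+x)=\delta(H,U+v)+\delta(H,U+w)=\delta(H,U)+\delta(H,U+v+w).
\end{gather*}
Consequently,
\[
\Phi_\0(G)=\Phi_\0(H)+z\Phi_{vw}(H),\quad \Phi_x(G)=\Phi_\0(H)+\Phi_{vw}(H),\quad \Phi_{xv}(G)=\Phi_v(H)+\Phi_{vw}(H).
\]
\end{lemma}

\begin{proof}
The first claim follows from \ref{F3}. Let $X$ be independent in $H$, and let $\epsilon$ be $1$ if $X$ misses $vw$ and $0$ otherwise. Then $\alpha(G-X)=(1+\epsilon)\alpha(H-X)$, where $1+\epsilon=|vw\sm X|$. Moreover, $X+x$ is independent exactly when $\epsilon=1$. The formulas for $\delta$ now follow from \eqref{eq:delta}, and those for $\Phi$ follow by taking expectations.
\end{proof}

For $n=m+2\geq2$, let $F_m$, $A_m$ and $B_m$ be $\Phi_R(P_n^2)$ for $R=\0$, $\{n\}$ and $\{n-1,n\}$ respectively. Lemma~\ref{lem:two} gives $\beta(P_n^2)=1$ and
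\begin{equation}\label{eq:system}
F_{m+1}=F_m+zB_m,\qquad A_{m+1}=F_m+B_m,\qquad B_{m+1}=A_m+B_m,
\end{equation}
starting from $(F_0,A_0,B_0)=(2z-1,z,1)$. Thus $B_1=2-\rho$, $B_2=4-3\rho$ and $B_3=8-7\rho$. The system has characteristic polynomial $\xi^3-2\xi^2+\rho$. Setting $B_{-1}=B_{-2}=1$, we get
\begin{equation}\label{eq:three}
B_{m+1}=2B_m-\rho B_{m-2},\qquad A_m=B_m-\rho B_{m-2}\qquad(m\geq0).
\end{equation}
For $m\geq0$ we have $\deg B_m\leq m$ and $B_m(1)=2^m$, and \eqref{eq:Phi} shows that $B_m\geq1$ and $A_m\geq z$. Furthermore,
\begin{equation}\label{eq:growth}
B_m-B_{m-1}\geq z,\qquad B_m-1\geq(B_{m-1}-1)+(B_{m-2}-1)\qquad(m\geq1).
\end{equation}
The first difference is $A_{m-1}$. In the second inequality, the two sides differ by $z$ when $m=1$, and by \eqref{eq:three} their difference grows by $zB_{m-2}$ when $m$ increases by $1$.

\begin{lemma}\label{lem:pair}
If $i,j\geq1$ and $m=i+j$, then $B_iB_j\preceq_mA_m+\rho\preceq_mB_m$.
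\end{lemma}

\begin{proof}
The second relation holds because $B_m-A_m-\rho=\rho(B_{m-2}-1)$. For the first, fix $i$ and put
\[
\sigma_j=(A_{i+j}+\rho-B_iB_j)/\rho,\qquad\tau_j=\sigma_{j+1}-\sigma_j.
\]
Expanding $A_{i+1}$, $A_{i+2}$ and $A_{i+3}$ by \eqref{eq:three} gives
\begin{align*}
\sigma_1&=B_i-B_{i-1}-B_{i-2}+1,\\
\tau_1&=B_i-B_{i-2},\\
\tau_2&=(B_i-B_{i-2})+(B_{i-1}-B_{i-2})+\rho(B_{i-2}-B_{i-3}).
\end{align*}
By \eqref{eq:growth}, the polynomials $\sigma_1$, $\tau_1-z$ and $\tau_2-z$ are $i$-positive. The sequence $\sigma_j-1$ obeys the first recurrence in \eqref{eq:three}, which can be rewritten as
\[
\tau_{j+2}-z=(\tau_{j+1}-z)+(\tau_j-z)+z\sigma_j.
\]
By induction on $j$, the polynomial $\sigma_j$ is $(i+j-1)$-positive and $\tau_j-z$ is $(i+j)$-positive. Hence $\rho\sigma_j$ is $(i+j)$-positive.
\end{proof}

\begin{lemma}\label{lem:many}
Let $s,m_1,\dots,m_j\geq1$ and $m=s+m_1+\dots+m_j$. If $(s,j)=(1,2)$ or $j\geq s+3$, then
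\[
2^sB_{m_1}\cdots B_{m_j}\preceq_mB_m+(2^s-1)\rho.
\]
\end{lemma}

\begin{proof}
Suppose that $h\preceq_dB_d+c\rho$, where $d\geq1$ and $c\geq0$, and let $l\geq1$. Lemma~\ref{lem:pair} and the identity $B_{d+l+1}=2A_{d+l}+\rho B_{d+l-2}$ give
\[
2hB_l\preceq_{d+l+1}B_{d+l+1}+(2c+1)\rho-\rho\bigl[(B_{d+l-2}-1)-2c(B_l-1)\bigr].
\]
We may drop the last term whenever the bracket has nonnegative coefficients. This is so if $c=0$. It is also so if $2c\leq\Fib_{d-1}$, where $\Fib_1=\Fib_2=1$ begin the Fibonacci sequence, because \eqref{eq:growth} implies $B_{d+l-2}-1\geq\Fib_{d-1}(B_l-1)$ for $d\geq2$.

Start with $h=B_{m_1}\cdots B_{m_{j-s}}$, with $d=m_1+\dots+m_{j-s}$ and $c=0$, as Lemma~\ref{lem:pair} allows. Apply the step above once for each of the $s$ remaining factors. If $s=1$ we are done. Otherwise $j\geq s+3$, so after $p$ steps we have $c=2^p-1$ and $d\geq2p+3$. The next step is then valid, because $\Fib_{2p+2}\geq2^{p+1}-2$ for all $p\geq0$.
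\end{proof}

\subsection{The upper bound}

Suppose that $G$ is obtained from a connected graph $K$ by gluing otherwise disjoint blocks $G_1,\dots,G_j$ along edges $e_1,\dots,e_j$ of $K$, not necessarily distinct. For $U\supseteq V(K)$, the sum \eqref{eq:delta} factors by \ref{F3}. Therefore
\begin{equation}\label{eq:glue}
\Phi_{V(K)}(G)=\alpha(K)\prod_i\Phi_{e_i}(G_i),\qquad\beta(G)=\beta(K)\prod_i\beta(G_i).
\end{equation}
The following form of the decomposition along $2$-cuts provides such gluings.

\begin{lemma}\label{lem:core}
Let $G$ be a $2$-connected graph in which every $2$-cut is an edge. Let $ab$ be an edge and $D$ a component of $G-a-b$. Then $G$ has an induced subgraph $K$, either a triangle or $3$-connected, such that $ab\subsetneq V(K)\subseteq V(D)\cup ab$ and the neighborhood of each component of $G-V(K)$ is an edge of $K$.
\end{lemma}

\begin{proof}
The subgraph induced on $V(D)\cup ab$ satisfies the last two requirements. Take a minimal $K$ that does. The neighborhoods in question are cliques, so any vertex set that separates $K$ also separates $G$. Thus $K$ is $2$-connected, and any $2$-cut $vw$ of $K$ is an edge. Given such a cut, some component of $K-v-w$ misses $ab$. Deleting that component from $K$ preserves both requirements, contrary to minimality.
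\end{proof}

Call an edge of $K$ \textbf{bare} if it is not the neighborhood of a component of $G-V(K)$. Then $G$ arises from $K$ by gluing one $2$-connected graph along each edge that is not bare. If $K$ is $3$-connected and $e$ is bare, then $K\sm e$ and $K/e$ are $2$-connected, and hence so are $G\sm e$ and $G/e$.

\begin{prop}\label{prop:upper}
Let $G$ be a block with $m+2$ vertices. For every vertex $a$ and every edge $ab$,
\[
\Phi_\0(G)\preceq_{m+2}\beta(G)F_m,\qquad\Phi_a(G)\preceq_{m+1}\beta(G)A_m,\qquad\Phi_{ab}(G)\preceq_m\beta(G)B_m.
\]
\end{prop}

\begin{proof}
We induct on $m$, then on $\beta(G)$, and then on the number of non-edges. The case $m=0$ is trivial. Let $m\geq1$, and let $R$ be the set $\0$, $\{a\}$ or $ab$ under consideration. We begin with two reductions.

First, suppose that a $2$-cut $vw$ is not an edge. Identifying $v$ with $w$ creates a cut-vertex. So by \eqref{eq:dc}, adding the edge $vw$ leaves $\beta(G)=-\delta(G,\0)$ unchanged and decreases no $\delta(G,U)$. The claim then follows by induction. We may therefore assume that \emph{every $2$-cut is an edge}. In particular, Lemma~\ref{lem:two} applies to every vertex of degree $2$, and deleting such a vertex leaves a block.

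Second, suppose that $G\sm e$ and $G/e$ are $2$-connected for some edge $e=vw\neq R$. We may assume that $w\notin R$, and we call the contracted vertex $v$. Form $G'$ from $G/e$ by adding $w$ back, joined to both ends of an edge at $v$. (This resembles the near-contraction of \cite{AMOZ}.) Lemma~\ref{lem:two} gives $\beta(G')=\beta(G/e)$ and $\delta(G',U)\geq\delta(G/e,U/e)$ for all $U$. Hence \eqref{eq:dc} yields
\[
\Phi_R(G)\preceq_{m+2-|R|}\Phi_R(G\sm e)+\Phi_R(G'),\qquad\beta(G)=\beta(G\sm e)+\beta(G').
\]
Both graphs on the right are blocks with $m+2$ vertices and smaller $\beta$, and if $R$ is an edge then it is an edge of both. So induction applies again. We may therefore assume that, \emph{whenever Lemma~\ref{lem:core} produces a $3$-connected $K$, no edge of $K$ other than $R$ is bare}.

\emph{Case 1: $R=\0$.} Choose $ab$ and $D$ in Lemma~\ref{lem:core} with $D$ as small as possible. Then all edges of $K$ other than $ab$ are bare. So $K$ is a triangle, and its third vertex has degree $2$ in $G$. The claim follows from Lemma~\ref{lem:two}, induction and \eqref{eq:system}.

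\emph{Case 2: $R=\{a\}$.} If $a$ has degree $2$, conclude as in Case 1. Otherwise some edge $ab$ is a $2$-cut. For if not, apply Lemma~\ref{lem:core} to any edge at $a$. All edges of $K$ at $a$ are bare, so $a$ has degree at least $3$ in $K$, and $K$ is $3$-connected with a bare edge. This has been excluded.

Thus $G$ consists of two blocks glued along $ab$, with $i+2$ and $j+2$ vertices, where $i,j\geq1$ and $i+j=m$. By \eqref{eq:glue} and induction,
\begin{equation}\label{eq:parallel}
\Phi_{ab}(G)\preceq_m\beta(G)B_iB_j.
\end{equation}
By \eqref{eq:Phi}, the difference $\Phi_{ab}(G)-\Phi_a(G)$ is the sum of $\rho z^{|\sink(O)|-1}$ over the $O\in\AO_a(G)$ in which $b$ is a sink. Exactly $\beta(G)$ of these terms equal $\rho$. Together with Lemma~\ref{lem:pair}, this gives
\[
\Phi_a(G)\preceq_{m+1}\beta(G)(B_iB_j-\rho)\preceq_{m+1}\beta(G)A_m.
\]

\emph{Case 3: $R=ab$.} If $ab$ is a $2$-cut, use \eqref{eq:parallel} and Lemma~\ref{lem:pair}. If $a$ or $b$ has degree $2$, conclude as in Case 1. Otherwise apply Lemma~\ref{lem:core} to $ab$, and let $K$ have $s+2$ vertices and $j+1$ edges. The edge $ab$ is bare, and no other edge of $K$ is. (In a triangle, a second bare edge would give $a$ or $b$ degree $2$.) Either $(s,j)=(1,2)$, or else $s\geq2$ and $j\geq\frac32(s+2)-1\geq s+3$.

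Let the glued blocks $G_i$ have $m_i+2$ vertices, and put $\beta'=\prod_i\beta(G_i)$ and $\Pi=\prod_iB_{m_i}$. By \eqref{eq:glue} and induction, $\Phi_{V(K)}(G)\preceq_m\alpha(K)\beta'\Pi$. Also, by \eqref{eq:Phi},
\[
\Phi_{V(K)}(G)-\Phi_{ab}(G)=\sum_{O\in\AO_a(G)}\bigl(z^{p(O)}-z^{q(O)}\bigr),
\]
where $p(O)\leq q(O)\leq m$ count the sinks outside $V(K)$ and outside $ab$. Each term $z^p-z^q=\rho(z^p+\dots+z^{q-1})$ is $m$-positive. If $p=0<q$, it stays so after $\rho$ is subtracted. Setting $z=0$ and using \eqref{eq:glue}, we see that the number of terms with $p=0<q$ is $(\alpha(K)-\beta(K))\beta'$. Therefore
\[
\Phi_{ab}(G)\preceq_m\beta'\bigl(\alpha(K)(\Pi-\rho)+\beta(K)\rho\bigr).
\]
The induction hypothesis for $K$, evaluated at $z=1$, gives $\alpha(K)\leq2^s\beta(K)$. Since $\Pi-\rho\geq0$ and $\beta'\beta(K)=\beta(G)$, Lemma~\ref{lem:many} now yields
\[
\Phi_{ab}(G)\preceq_m\beta(G)\bigl(2^s\Pi-(2^s-1)\rho\bigr)\preceq_m\beta(G)B_m.\qedhere
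\]
\end{proof}

The polynomials $z^j\rho^{n-j}$ are linearly independent, so the first relation in Proposition~\ref{prop:upper} says that
\[
\sum_{|U|=j}\delta(G,U)\leq\beta(G)\sum_{|U|=j}\delta(P_n^2,U)\qquad(0\leq j\leq n).
\]
Multiply by $\Sur(k,j)$, sum over $j$, and use \eqref{eq:tuples}. This gives $\els_k(G)\leq\beta(G)\els_k(P_n^2)$ and completes the proof of Theorem~\ref{thm:bounds}. The single case $j=n$ is the inequality $\alpha(G)\leq2^{n-2}\beta(G)$; see \cite{Swartz} for earlier bounds of that type for matroids.

\section{Proof of Theorem~\ref{thm:weights}}\label{sec:weights}

\subsection{Arbitrary weights}

By Newton interpolation, every $f$ has a unique expansion as in part (a) with real coefficients. They are $a_0=f(1)$, $a_1=f(2)-2f(1)$ and $a_\ell=\nabla^\ell f(\ell+1)$ for $\ell\geq2$. Thus $a_\ell=\els_f(K_{1,\ell})$ for all $\ell\geq1$. The last two conditions in (a) are therefore equivalent, and both follow from the first.

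Conversely, suppose that $a_\ell\geq0$ for all $\ell\geq1$. Then
\[
\nabla^\ell f(n)=\sum_{j\geq\ell}a_j\binom{n-1-\ell}{j-\ell}\geq0\qquad(2\leq\ell\leq n-1).
\]
The numbers $\gamma_n=(n-1)f(n)-nf(n-1)$ satisfy $\gamma_2=a_1$ and $\gamma_{n+1}=\gamma_n+n\nabla^2f(n+1)$, so they are nonnegative too. Now \eqref{eq:size} proves (a).

\subsection{Real exponents}

For $f(x)=x^s$, the mean value theorem gives
\begin{equation}\label{eq:mvt}
\nabla^jf(n)=(s)_j\,\theta^{s-j}\quad\text{for some }\theta\in[n-j,n].
\end{equation}
So a tree with $\ell$ leaves and at least three vertices has $\els_s$ of the same sign as $(s)_\ell$. If $s$ is not a nonnegative integer, then $(s)_\ell$ is never zero, and it alternates in sign once $\ell>s$. Part (b) therefore follows from the next proposition.

\begin{prop}
Let $c,\ell\geq2$, and let $s$ be a real number with $(s)_\ell\neq0$. Then there is a $c$-connected chordal graph $G$ such that $\els_s(G)$ has the same sign as $(s)_\ell$.
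\end{prop}

\begin{proof}
\emph{The graph.} Fix positive integers $L$ and $M$. An \textbf{arm} has vertices $u_1,\dots,u_{L+c}$, with $u_i$ adjacent to $u_j$ when $0<|i-j|\leq c$. It also has a clique $W$ of $M$ further vertices, each adjacent to $u_1,\dots,u_c$. Put $Q_j=\{u_{j+1},\dots,u_{j+c}\}$. Form $G$ from $\ell$ copies of the arm by identifying their copies of $Q=Q_L$, so that $n=c+\ell(L+M)$.

List the vertices by starting with $Q$ and then, arm by arm, taking $u_L,\dots,u_1$ followed by $W$. The earlier neighbors of each vertex outside $Q$ form a clique of size at least $c$. Hence $G$ is chordal and $c$-connected.

\emph{Its Elser numbers.} Keep the notation $\rho=1-z$, and let
\[
\Omega(z)=\sum_{X\text{ independent}}(-\rho)^{|X|}\alpha(G-X)=\sum_Y\mu(Y)z^{|Y|}.
\]
By \eqref{eq:mu}, we obtain $\els_f(G)$ from $\Omega$ by replacing each $z^j$ with $\nabla^jf(n)$.

Given an independent set $X$, assign to each $v\notin Q$ a factor: $-\rho$ if $v\in X$, and otherwise the number of earlier neighbors of $v$ outside $X$. By \ref{F3}, the term of $X$ in $\Omega$ is the product of these factors, times $(c-1)!$ if $X$ misses $Q$, or times $-\rho(c-2)!$ if $X$ meets $Q$.

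In one arm, the set $H_j=W\cup\{u_1,\dots,u_j\}$ has all its outside neighbors in the clique $Q_j$. Fix $S=X\cap Q_j$, and sum the product of the factors on $H_j$ over all admissible choices of $X\cap H_j$. Let $Z_j(S)$ be this sum divided by $N_j=(c-1)^{j+1}\,c(c+1)\cdots(c+M-2)$. We claim that for $0\leq j\leq L$ and $1\leq i\leq c$,
\[
Z_j(\0)=h_j,\qquad Z_j(\{u_{j+i}\})=h_{j+i-c-1},
\]
where $h_j=1$ for $j<0$ and
\[
h_0=1+\frac{Mz}{c-1},\qquad(c-1)h_j=c\,h_{j-1}-\rho\,h_{j-c-1}\quad(j\geq1).
\]
Let $j=0$. If $S\neq\0$, then $X$ misses $W$ and the product is $N_0$. If $S=\0$, then $X$ contains at most one vertex of $W$, and the sum is $c(c+1)\cdots(c+M-2)\,(c+M-1-M\rho)=N_0h_0$.

Let $j\geq1$. If $S=\0$, then $u_j$ either lies outside $X$ with factor $c$, or lies in $X$ with factor $-\rho$. This gives the recurrence. If $S=\{u_{j+i}\}$, then $u_j$ lies outside $X$ with factor $c-1$, so $Z_j(S)=Z_{j-1}(S\cap Q_{j-1})$. The claim follows, and with it
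\[
\frac{\Omega(z)}{(c-2)!\,N_L^\ell}=(c-1)h_L^\ell-\rho\sum_{i=1}^ch_{L-i}^\ell.
\]

\emph{Letting $M\to\infty$.} The right side has the form $\sum_{p,q}r_{p,q}\,z^p(Mz)^q$, a finite sum whose coefficients do not depend on $M$. Since $n/M\to\ell$, equation \eqref{eq:mvt} gives
\begin{equation}\label{eq:limit}
\lim_{M\to\infty}\frac{\els_s(G)}{(c-2)!\,N_L^\ell\,M^s}=\sum_qr_{0,q}\,(s)_q\,\ell^{s-q}.
\end{equation}
To find $r_{0,q}$, treat $\zeta=Mz$ as an independent variable and set $z=0$. Then $h_j$ becomes $1+x_j\zeta$, where $x_j=0$ for $j<0$, $x_0=1/(c-1)$, and $(c-1)x_j=cx_{j-1}-x_{j-c-1}$ for $j\geq1$. Hence
\[
r_{0,q}=\binom\ell q\Bigl((c-1)x_L^q-\sum_{i=1}^cx_{L-i}^q\Bigr).
\]

\emph{Letting $L\to\infty$.} The differences $d_j=x_j-x_{j-1}$ satisfy $(c-1)d_j=d_{j-1}+\dots+d_{j-c}$ for $j\geq1$. They are therefore positive for $j\geq0$. The minimum of $c$ consecutive ones grows by a factor of at least $c/(c-1)$ every $c$ steps, so $d_L\to\infty$. Induction on $j$ also gives $\sum_{i=1}^cx_{j-i}=(c-1)x_j-1$ for $j\geq0$. Consequently,
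\[
\sum_{i=1}^cx_{L-i}^\ell\leq(c-1)\,x_L\,x_{L-1}^{\ell-1}\leq(c-1)\,x_L^{\ell-1}x_{L-1},
\]
and $r_{0,\ell}\geq(c-1)\,x_L^{\ell-1}d_L$. On the other hand, $r_{0,q}=O(x_L^{\ell-1})$ for $q<\ell$, and $r_{0,q}=0$ for $q>\ell$. For large $L$, the term $q=\ell$ thus determines the sign of \eqref{eq:limit}. Fix such an $L$, and then take $M$ large.
\end{proof}

For a fixed graph, the sign does settle down. By \eqref{eq:size}, \eqref{eq:mvt} and Proposition~\ref{prop:support}, we have $\els_s(G)>0$ for all real $s>\max\{1,\nu(G)-1\}$. Trees with at least three vertices show that this threshold cannot be lowered.

\section{Nucleus complexes and future directions}\label{sec:future}

For $n\geq3$, the nucleus complex $\Delta_U^G$ consists of the sets $E(G)\sm E(N)$, where $N$ is a nucleus containing $U$. Problem~9.2 of \cite{DHL} asks for a combinatorial description of its Betti numbers. An answer follows by combining known results with Proposition~\ref{prop:delta}.

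The reduced real homology of $\Delta_U^G$ vanishes when $|U|=1$, and it is concentrated in degree $|E(G)|-n$ when $|U|\geq2$ \cite{Grinberg,CMMS}. In the latter case its dimension is $\delta(G,U)$, the number of acyclic orientations with a given $r\in U$ as their only source and with all sinks in $U$. For an edge $ab$, the complexes $\Delta_{\{a\}}^G$ and $\Delta_{\{b\}}^G$ have union $\Delta_\0^G$ and intersection $\Delta_{ab}^G$. By the Mayer--Vietoris sequence, the reduced homology of $\Delta_\0^G$ has dimension $\beta(G)$ and lies in degree $|E(G)|-n+1$.

Theorem~\ref{thm:decomp} says that the functionals $f\mapsto\els_f(G)$ of connected graphs on $V$ span a simplicial cone. For $2$-connected graphs, we have found the extreme values of each ratio $\els_k/|\els_0|$, but not the whole cone.

\begin{prob}
Describe the convex hull of the vectors $(t_2(G),\dots,t_{n-1}(G))/\beta(G)$, as $G$ ranges over the $2$-connected graphs with $n$ vertices.
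\end{prob}

\begin{prob}
Is $P_n^2$ the only graph that attains the upper bound in Theorem~\ref{thm:bounds}(a)? What are the sharp bounds for $c$-connected graphs when $c\geq3$?
\end{prob}

\end{document}
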